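\documentstyle[aps,prb,preprint]{revtex}

\begin{document}
\draft
\title{Rigorous Bounds on Self-Consistent $GW$ Total Energies: The Electron Gas at Any Density and a Lieb-Oxford Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Total energies in the fully self-consistent $GW$ approximation are studied analytically, without expanding in the coupling strength. For the three-dimensional electron gas, every solution has an exchange-correlation energy above $-1.30/r_s$ Ha per particle, at any density and spin polarization. At low density its interaction energy lies below $-0.67/r_s$ Ha. Thus $GW$ has the Wigner scaling, which the RPA and $GW_0$ correlation energies lack. In two dimensions $GW$ fails to have it, by a factor of order $\sqrt{\ln r_s}$. The same method gives a Lieb-Oxford inequality, and hence stability of matter, for self-consistent $GW$ in inhomogeneous three-dimensional systems at any temperature.
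\end{abstract}

\section{INTRODUCTION}

Hedin's $GW$ approximation \cite{He65} yields total energies through the Galitskii-Migdal formula \cite{GM58}. Following Holm and von Barth \cite{HB98}, Garc\'{\i}a-Gonz\'{a}lez and Godby \cite{GG01} solved the $GW$ equations self-consistently for the homogeneous electron gas (HEG). In three dimensions (3D) they found energies close to the Monte Carlo ones up to $r_s=20$, and in two dimensions (2D) the agreement was fair. Later calculations corrected the 3D values \cite{Ya11,VH17,KK17}, but the success at low density survived: at $r_s=10$ the benchmark exchange-correlation (XC) energy is $-0.06498(2)$ Ha \cite{VH17}, against the Monte Carlo value of $-0.0644$ Ha quoted in Ref.~\cite{GG01}. This evidence is numerical, and $-r_s\varepsilon_{\rm XC}$ is still growing where the data end. It cannot tell us whether $GW$ follows the exact $1/r_s$ law or eventually overbinds without limit, as the random phase approximation (RPA) does with its $r_s^{-3/4}$ law \cite{WP91}. In the exact theory such overbinding is forbidden by the Lieb-Oxford inequality \cite{LO81}, but its proof needs a many-electron probability distribution, which $GW$ does not supply. The closest rigorous work concerns equations in which the screened interaction, or its analogue, is held fixed \cite{CG16,Ka26}. To our knowledge, neither a Lieb-Oxford bound nor the low-density law has been established for self-consistent $GW$.

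In this Paper we obtain both. We show that self-consistency limits the size of the correlation hole by an inequality in which the interaction does not appear. Together with a sum rule, this determines the order of the low-density energy of the HEG, with explicit constants, in 3D [Eqs.~(\ref{low3}) and (\ref{up3})] and in 2D [Eqs.~(\ref{up2}) and (\ref{low2})]. It also gives a Lieb-Oxford inequality for inhomogeneous systems [Eq.~(\ref{LO})]. The bounds apply to every solution with positive spectral functions in the classes defined below. Existence and uniqueness of solutions are not addressed.

\section{THEORY}

We use atomic units and measure frequencies from the chemical potential $\mu$. The Dyson equation is
\begin{equation}
G(z)=\left[z-\xi-\Sigma_{\rm C}(z)\right]^{-1}=\int\frac{dA(\omega)}{z-\omega},\qquad
\Sigma_{\rm C}(z)=\int\frac{d\sigma(\omega)}{z-\omega}, \label{dyson}
\end{equation}
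where $\xi+\mu$ is the Fock operator built from $G$. Let $f$ be the Fermi function at inverse temperature $\beta\le\infty$; for $\beta=\infty$ it is the indicator of $\omega\le0$. For imaginary times $0\le\tau\le\beta$, the particle and hole propagators are
\begin{equation}
p(\tau)=\int e^{-\omega\tau}(1-f)\,dA,\qquad h(\tau)=\int e^{\omega\tau}f\,dA ,
\end{equation}
and $\Sigma^>(\tau)$, $\Sigma^<(\tau)$ are obtained from $\sigma$ in the same way. The density matrix is $\gamma=h(0)$. We write $n({\bf r})$ and $b({\bf r})$ for the spin-summed diagonals of $\gamma$ and $\gamma-\gamma^2$, so that $0\le b\le n$. With $x$ denoting position and spin, and $v$ the Coulomb interaction, the remaining $GW$ equations are
\begin{eqnarray}
\Pi({\bf r},{\bf r}';\tau)&=&\sum_{\rm spins}p(x,x';\tau)\,h(x,x';\tau), \label{bubble}\\
\chi(i\nu)&=&\Pi(i\nu)-\Pi(i\nu)\,v\,\chi(i\nu), \label{chi}\\
\Sigma^<(x,x';\tau)&=&h(x,x';\tau)\,[v\chi(\tau)v]({\bf r},{\bf r}'), \label{sigma}
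\end{eqnarray}
and likewise for $\Sigma^>$ with $p$ in place of $h$. Here $\Pi$ is minus the polarizability and $W=v-v\chi v$. Both $\Pi$ and $\chi$ are even in $\tau$, and periodic if $\beta<\infty$.

By a {\em solution} we mean one with positive spectral functions: $A$ and $\sigma$ are positive measures, and $\chi(\tau)$ is the Laplace transform of a positive measure. Each step of the usual iteration preserves these properties. We treat two settings.

(a) {\em Inhomogeneous 3D systems at any temperature.} The operators $G$, $\xi$ and $\Sigma_{\rm C}$ are projected on an arbitrary finite basis of real, bounded spin orbitals of finite kinetic energy. Coulomb integrals are exact, and the spectral measures are real symmetric matrices. No constant below depends on the basis.

(b) {\em The infinite HEG at zero temperature, in dimension $d=2$ or $3$.} There is no basis or cutoff. The solution is diagonal in momentum and spin, is even in ${\bf k}$, and has finite kinetic and interaction energies per particle, $t$ and $u$. For almost every ${\bf k}$ we require that $\int d\sigma_{\bf k}/(1+|\omega|)<\infty$ and that $A_{\bf k}$ has no weight exactly at $\omega=0$. We write $\int_{\bf q}=\int d^dq/(2\pi)^d$, while $\int_{\bf k}$ also includes the spin sum.

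The energy is determined by the equal-time functions $S_0=\Pi(\tau=0)$ and $S=\chi(\tau=0)$. By Eq.~(\ref{chi}), their difference, which describes the correlation hole, is
\begin{equation}
C=S_0-S=2\int_0^{\beta/2}\Pi(\tau)\,v\,\chi(\tau)\,d\tau . \label{C}
\end{equation}
We have $0\le\chi(i\nu)\le\Pi(i\nu)$, and $\langle\varphi,S_0\varphi\rangle={\rm Tr}[\varphi\,p(0)\,\varphi\gamma]\le\int n\varphi^2$ for real $\varphi$. Hence, as operators,
\begin{equation}
S\ge0,\qquad C\ge0,\qquad S+C\le n . \label{order}
\end{equation}
The Galitskii-Migdal energy consists of the kinetic energy of $\gamma$, the classical electrostatic energy, and $U_{\rm XC}=U_{\rm X}+U_{\rm C}$. Here $U_{\rm X}$ is the Fock exchange energy of $\gamma$, and
\begin{equation}
U_{\rm C}=-\int_0^{\beta/2}{\rm Tr}\left[\Sigma^<(\tau)\,p(\tau)\right]d\tau=-\frac12{\rm Tr}\,[vC]. \label{UC}
\end{equation}
The first form uses ${\rm Tr}[\Sigma^<p]={\rm Tr}[\Sigma^>h]$. It holds also for $GW_0$, in which $\chi$ is frozen at its RPA value.

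For the HEG with momentum distribution $n_{\bf k}$ and polarization $\zeta$, put $s=S/n$, $c=C/n$ and $X({\bf q})=n^{-1}\int_{\bf k}n_{\bf k}n_{{\bf k}-{\bf q}}$. Then
\begin{equation}
u=-\frac12\int_{\bf q}v\,(1-s),\qquad 1-s=X+c, \label{u}
\end{equation}
\begin{equation}
0\le X({\bf q})\le X(0)=1-\frac bn,\qquad \int_{\bf q}X=\frac{1+\zeta^2}{2}\,n . \label{X}
\end{equation}
The total energy per particle is $\varepsilon=t+u$, and $\varepsilon_{\rm XC}=\varepsilon-t_0$, with $t_0$ the energy of the free gas at the same spin densities. Since $0\le n_{\bf k}\le1$, we have $t\ge t_0$ and so $\varepsilon_{\rm XC}\ge u$.

We now derive three inequalities. The first follows from the Dyson equation alone:
\begin{equation}
\int_0^{\beta/2}\!d\tau\int_0^{\beta/2}\!d\tau'\;p(\tau)\,\Sigma^<(\tau+\tau')\,p(\tau')\;\le\;\gamma-\gamma^2 . \label{I1}
\end{equation}
To prove it, suppose first that $\sigma$ has finite total weight, as it does in setting (a). Then $\Sigma_{\rm C}(z)=\Gamma^\dagger(z-\Lambda)^{-1}\Gamma$, with $\Lambda$ self-adjoint on an auxiliary space and $\Gamma$ bounded. As is well known \cite{SC83}, $G$ is the $00$ block of $(z-H)^{-1}$, where
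\[
H=\left(\begin{array}{cc}\xi&\Gamma^\dagger\\ \Gamma&\Lambda\end{array}\right).
\]
Put $F=f(H)$, $D=(F-F^2)^{1/2}$ and $R(\tau)=e^{-\tau H}(1-F)$. Then $F_{00}=\gamma$, $R_{00}=p$ and $\partial_\tau R_{10}=-\Gamma p-\Lambda R_{10}$. The left side of (\ref{I1}) equals $Y^\dagger Y$, with
\begin{eqnarray}
Y&=&\int_0^{\beta/2}f(\Lambda)^{1/2}e^{\tau\Lambda}\,\Gamma\,p(\tau)\,d\tau
=-\left[f(\Lambda)^{1/2}e^{\tau\Lambda}R_{10}(\tau)\right]_0^{\beta/2}\nonumber\\
&=&-f(\Lambda)^{1/2}F_{10}-[1-f(\Lambda)]^{1/2}D_{10}.
\end{eqnarray}
We used $e^{\beta\omega}f=1-f$. For $\beta=\infty$, both $D$ and the upper boundary term vanish. The row operator $(f^{1/2},(1-f)^{1/2})$ has norm one, so
\[
Y^\dagger Y\le F_{10}^\dagger F_{10}+D_{10}^\dagger D_{10}\le(F^2)_{00}-\gamma^2+(D^2)_{00}=\gamma-\gamma^2 .
\]
In setting (b), $\sigma_{\bf k}$ may have infinite weight. We restrict it to a finite interval and let the interval grow. The resulting Green's functions converge for nonreal $z$, so their spectral measures converge weakly. As $A_{\bf k}$ has no weight at zero, $p_{\bf k}(\tau)$ and $n_{\bf k}$ converge too, and Fatou's lemma gives (\ref{I1}).

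The second inequality uses full self-consistency, namely that the same $\chi$ appears in Eqs.~(\ref{sigma}) and (\ref{C}). In setting (a) it states that, for every real bounded $\varphi$,
\begin{equation}
\left[(C\varphi)({\bf r})\right]^2\le4\,n({\bf r})\,b({\bf r})\,\langle\varphi,S\varphi\rangle . \label{I2}
\end{equation}
Indeed, positivity of the spectral measures provides Hilbert-space vectors $\eta$ and $B$ such that, for $0\le\tau,\tau'\le\beta/2$,
\[
\langle\eta(x,\tau),\eta(x',\tau')\rangle=h(x,x';\tau+\tau'),\qquad
\langle B(\varphi,\tau),B(\varphi',\tau')\rangle=\langle\varphi,\chi(\tau+\tau')\varphi'\rangle .
\]
Let $v_{{\bf r}'}$ be the potential of a unit charge at ${\bf r}'$, and define
\[
\Psi(x)=\int_0^{\beta/2}d\tau\int dx'\,p(x,x';\tau)\;\eta(x',\tau)\otimes B(v_{{\bf r}'},\tau).
\]
By Eq.~(\ref{sigma}), $\|\Psi(x)\|^2$ is the $(x,x)$ element of the left side of (\ref{I1}), so it is at most $(\gamma-\gamma^2)(x,x)$. By Eqs.~(\ref{bubble}) and (\ref{C}),
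\[
(C\varphi)({\bf r})=2\sum_{\rm spin}\left\langle\Psi(x),\,\eta(x,0)\otimes B(\varphi,0)\right\rangle .
\]
The second vector has squared norm $\gamma(x,x)\langle\varphi,S\varphi\rangle$, and the Cauchy-Schwarz inequality gives (\ref{I2}).

For the HEG we need the momentum-space form. For any weights $w_{\bf k}>0$,
\begin{equation}
\int_{\bf q}\frac{C({\bf q})^2}{4S({\bf q})N_w({\bf q})}\le\int_{\bf k}w_{\bf k}\,n_{\bf k}(1-n_{\bf k}),\qquad
N_w({\bf q})=\int_{\bf k}\frac{n_{{\bf k}-{\bf q}}}{w_{\bf k}} . \label{I2w}
\end{equation}
To see this, write $\chi({\bf q},\tau)h_{{\bf k}-{\bf q}}(\tau)=\int e^{-\lambda\tau}dm_{\bf kq}(\lambda)$, where $m_{\bf kq}$ is a positive measure of weight $S({\bf q})n_{{\bf k}-{\bf q}}$. If $\tilde p_{\bf k}(\lambda)$ is the Laplace transform of $p_{\bf k}$, Eqs.~(\ref{C}) and (\ref{I1}) become
\begin{equation}
C({\bf q})=2v(q)\int_{\bf k}\int\tilde p_{\bf k}\,dm_{\bf kq},\qquad
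\int_{\bf q}v(q)^2\int\tilde p_{\bf k}^{\,2}\,dm_{\bf kq}\le n_{\bf k}(1-n_{\bf k}). \label{lap}
\end{equation}
The first relation gives $C^2\le4SN_w\,v^2\int_{\bf k}w_{\bf k}\int\tilde p_{\bf k}^{\,2}dm_{\bf kq}$, and the second then gives (\ref{I2w}). For $w_{\bf k}=1$ the result is simply
\begin{equation}
\int_{\bf q}\frac{c^2}{4s}\le b . \label{I21}
\end{equation}
However strong the interaction, only a bounded number of density modes per electron can be strongly suppressed.

The third inequality acts in the opposite direction. For the HEG,
\begin{equation}
s({\bf q})\le\left[1+\frac{2nv(q)}{q^2/2+2|u|}\right]^{-1/2}. \label{I3}
\end{equation}
Fix ${\bf q}$ and write $\Pi(\tau)=\int_0^\infty e^{-\omega|\tau|}d\rho(\omega)$, with first moment $M=\int\omega\,d\rho$. We first bound $M$. Let $e^\pm_{\bf k}$ be the integrals of $|\omega|\,dA_{\bf k}$ over $\pm\omega>0$. The large-$z$ limit of Eq.~(\ref{dyson}) gives $e^+_{\bf k}-e^-_{\bf k}=\xi_{\bf k}$, and the Galitskii-Migdal formula gives $\int_{\bf k}e^-_{\bf k}=n(\mu-t-2u)$. The exchange self-energy is negative, so $\xi_{\bf k}\le k^2/2-\mu$. Therefore
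\begin{equation}
M=\int_{\bf k}\left[n_{\bf k}e^+_{{\bf k}+{\bf q}}+(1-n_{{\bf k}+{\bf q}})e^-_{\bf k}\right]
=\int_{\bf k}\left[n_{\bf k}\xi_{{\bf k}+{\bf q}}+e^-_{\bf k}\right]\le n\left(\frac{q^2}{2}+2|u|\right). \label{M}
\end{equation}
In the middle step, $n_{\bf k}e^-_{{\bf k}+{\bf q}}$ and $n_{{\bf k}+{\bf q}}e^-_{\bf k}$ cancel under ${\bf k}\to-{\bf k}-{\bf q}$.

Next define
\[
\alpha_\omega(\tau)=e^{-\omega|\tau|}-v\int_{-\infty}^\infty e^{-\omega|\tau-\tau'|}\chi(\tau')\,d\tau' ,
\]
so that Eq.~(\ref{chi}) reads $\chi=\int\alpha_\omega\,d\rho$. For $\tau>0$ we have $\ddot\alpha_\omega=\omega^2\alpha_\omega+2\omega v\chi$, with $\dot\alpha_\omega(0^+)=-\omega$. Since $\chi\ge0$ and $v\int\chi\,d\tau\le1$, both $\alpha_\omega$ and $\dot\alpha_\omega$ vanish at infinity, and $|\dot\alpha_\omega|\le2\omega$. We may thus multiply the differential equation by $2\dot\alpha_\omega/\omega$ and integrate over $\tau>0$ and $d\rho$, to find
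\[
M=\int\omega\,\alpha_\omega(0)^2\,d\rho+2vS^2 .
\]
Fourier transformation gives
\[
\alpha_\omega(0)=\int_{-\infty}^\infty\frac{dy}{\pi(1+y^2)}\,\frac1{1+v\Pi(i\omega y)},
\]
which is positive and increases with $\omega$. Chebyshev's integral inequality, followed by Cauchy-Schwarz, yields $\int\omega\alpha_\omega(0)^2d\rho\ge(M/S_0)\int\alpha_\omega(0)^2d\rho\ge MS^2/S_0^2$. Hence
\begin{equation}
S^{-2}\ge S_0^{-2}+2v/M . \label{pole}
\end{equation}
With $S_0\le n$ and Eq.~(\ref{M}), this proves (\ref{I3}).

One further ingredient is taken from the literature. Along a branch of solutions that depends smoothly on $r_s$ at fixed $\zeta$, a conserving approximation obeys the virial theorem \cite{Ba62}, which for the HEG is
\begin{equation}
\frac{d}{dr_s}\left(r_s^2\,\varepsilon\right)=r_s\,u . \label{vir}
\end{equation}
By a {\em smooth branch} we mean a family of solutions obeying (\ref{vir}) for all large $r_s$. This hypothesis is used only to turn upper bounds on $u$ into upper bounds on $\varepsilon$. All other statements hold for each solution separately.

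\section{RESULTS AND DISCUSSION}

We begin with the 3D gas, and put $k_F=(3\pi^2n)^{1/3}$ for every $\zeta$. {\em Every solution, at every density, satisfies}
\begin{equation}
\varepsilon_{\rm XC}\ge u\ge-\frac{2k_F}{3\pi}\left[3+\frac{1+\zeta^2}{4}\left(\frac3{\sqrt5}-1\right)\right]. \label{low3}
\end{equation}
The right side exceeds $-1.257/r_s$ for $\zeta=0$ and $-1.292/r_s$ for any $\zeta$. {\em Moreover, for any sequence of solutions with $r_s\to\infty$,}
\begin{equation}
\limsup\;r_su\le-\left(3/\pi^2\right)^{1/3}=-0.672\ldots \label{up3}
\end{equation}
{\em On a smooth branch the same bound holds for $r_s\varepsilon_{\rm XC}$.}

To prove (\ref{low3}), let $\Omega=2k_F/3\pi$ and $Z(q)=(1+4k_F^2/q^2)^{1/2}-1$, so that $2nv=\Omega(2Z+Z^2)$. We insert this in Eq.~(\ref{u}) and use $2Zc\le c^2/s+Z^2s$ and $s+X+c=1$:
\begin{equation}
n|u|=\frac\Omega4\int_{\bf q}(2Z+Z^2)(X+c)\le\Omega\int_{\bf q}\left[\frac{c^2}{4s}+\frac{Z^2}4+\frac{ZX}2\right]. \label{sq}
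\end{equation}
By (\ref{I21}), the first term in the bracket contributes at most $n[1-X(0)]$. Elementary integration gives
\[
\int_{\bf q}Z^2=8n,\qquad\int_{\bf q}(Z-z)_+=4n\left[\frac{1+z}{\sqrt{z^2+2z}}-1\right]\quad(z>0).
\]
The second integral equals $2n$ for $z=3/\sqrt5-1$. Since $ZX\le zX+(Z-z)_+X(0)$, Eq.~(\ref{X}) shows that the third term contributes at most $nz(1+\zeta^2)/4+nX(0)$. The unknown $X(0)$ cancels in the sum, and (\ref{low3}) follows.

To prove (\ref{up3}), put $y=r_s|u|$ and $q=x/r_s$. Equations (\ref{u}) and (\ref{I3}) give
\[
y\ge\frac1\pi\int_0^\infty dx\left\{1-\left[1+\frac6{x^2(x^2/2r_s+2y)}\right]^{-1/2}\right\}.
\]
The right side decreases with $y$. If $y\le y_*$ along a sequence $r_s\to\infty$, Fatou's lemma gives $y_*\ge\pi^{-1}(3/y_*)^{1/2}$, that is, $y_*^3\ge3/\pi^2$. The statement for $\varepsilon_{\rm XC}$ follows by integrating (\ref{vir}), because $t_0=O(r_s^{-2})$.

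These bounds enclose the energy of the Wigner lattice, $-0.896/r_s$ \cite{LG16}. On a smooth branch, the ratio of the $GW$ energy to that value has all its limit points between $0.75$ and $1.45$. The upper bound also lies below the exchange energy $\varepsilon_{\rm X}$ of the free gas, which is $-0.458/r_s$ for $\zeta=0$ and $-0.577/r_s$ for $\zeta=1$. The correlation energy $\varepsilon_{\rm XC}-\varepsilon_{\rm X}$ is therefore itself negative and of exact order $1/r_s$, for any polarization. The term $2|u|$ in Eq.~(\ref{M}), which sets this scale, reflects the violation of the $f$-sum rule that spoils the $GW$ plasmon \cite{HB98,VH17}.

Partial self-consistency does not give this behavior (Table \ref{tab1}). {\em Every $GW_0$ solution of the 3D gas, with the spin densities of the free gas that defines $W_0$, satisfies}
\begin{equation}
\varepsilon_{\rm XC}-\varepsilon_{\rm X}\ge-1.44\,r_s^{-9/8}. \label{gw0}
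\end{equation}
Indeed, the second relation in (\ref{lap}) remains valid with $\chi=\chi^{\rm RPA}$. With the first form of (\ref{UC}) and Cauchy-Schwarz, it bounds $|U_{\rm C}|$ per particle by $(\int_{\bf q}v^2S^{\rm RPA})^{1/2}$. For the free bubble $M=nq^2/2$, so Eq.~(\ref{pole}) gives $S^{\rm RPA}\le n\min(1,q^2/q_c^2)$ with $q_c^4=16\pi n$. Thus
\[
\int_{\bf q}v^2S^{\rm RPA}\le\frac{16n}{q_c}=\frac{12^{3/4}}{\pi}\,r_s^{-9/4}<(1.44)^2\,r_s^{-9/4}.
\]
Also $t\ge t_0$, and the Fermi spheres minimize the exchange energy among all $0\le n_{\bf k}\le1$, by the Riesz rearrangement inequality. This proves (\ref{gw0}). On the scale $1/r_s$, then, $GW_0$ gains nothing over exchange, whereas the RPA diverges. The exponent $9/8$ is close to one, so this is compatible with the modest differences between $GW$ and $GW_0$ found for $r_s\le20$ \cite{GG01}.

In 2D the outcome is different. {\em Every $GW$ solution, for any $\zeta$, satisfies}
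\begin{eqnarray}
r_su&\le&-\frac12\sqrt{\ln(r_s/8)}+\frac14\qquad(r_s\ge8), \label{up2}\\
r_s\varepsilon&\ge&-\sqrt{\ln r_s}-\sqrt2-o(1)\qquad(r_s\to\infty). \label{low2}
\end{eqnarray}
{\em On a smooth branch, all limit points of $r_s\varepsilon_{\rm XC}/\sqrt{\ln r_s}$ therefore lie in $[-1,-1/2]$.}

Now $v=2\pi/q$ and $n=1/\pi r_s^2$. With $x$ and $y$ as before, we use Eqs.~(\ref{u}) and (\ref{I3}) and the inequality $1-(1+a)^{-1/2}\ge a/[2(1+a)]$. Keeping only $x\le\sqrt{2r_s}$ in the second step, we obtain
\[
y\ge\int_0^\infty\frac{dx}{x(x^2/2r_s+2y)+4}\ge\frac{\ln\left[1+(2y+1)\sqrt{r_s/8}\,\right]}{2y+1}.
\]
Hence $2(y+\frac14)^2\ge y(2y+1)\ge\frac12\ln(r_s/8)$, which is (\ref{up2}).

For (\ref{low2}) we split Eq.~(\ref{u}) at $q_0=\sqrt2/r_s$. The region $q<q_0$ contributes at most $q_0/2$ to $|u|$, and the term $X$ at $q>q_0$ contributes at most $\pi n/q_0$. These add up to $\sqrt2/r_s$. For the remaining term we take $w_{\bf k}=\lambda+k^2/2$, with $\lambda>0$, and use
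\[
\frac12vC\le\frac{C^2}{4SN_w}+\frac n4v^2N_w .
\]
By (\ref{I2w}), the first term on the right integrates to at most $n(\lambda+t)$. In the second, we use the fact that the overlap of two radially decreasing functions is largest when their centers coincide:
\[
\int_{q>q_0}v^2N_w\le n\int_{\bf q}\frac{\min[v(q),v(q_0)]^2}{\lambda+q^2/2}
\le\frac{\pi n}\lambda\left[1+\ln\left(1+\frac{2\lambda}{q_0^2}\right)\right].
\]
The kinetic energy cancels in $\varepsilon=t-|u|$. With $\lambda=\ell/r_s$ we are left with
\[
r_s\varepsilon\ge-\sqrt2-\ell-\frac{1+\ln(1+\ell r_s)}{4\ell},
\]
and $\ell=\frac12\sqrt{\ln r_s}$ gives (\ref{low2}). The statement for a smooth branch follows on inserting (\ref{up2}) in (\ref{vir}).

The exact $r_su$ is bounded, by the 2D Lieb-Oxford inequality \cite{LS95}. Equation (\ref{up2}) shows that $GW$ solutions at large enough $r_s$ violate that inequality, whatever its constant. The 2D agreement found in Ref.~\cite{GG01} thus cannot persist to arbitrarily low density. The origin of the difference is that (\ref{I21}) controls the correlation hole in mean square, and $1/r$ is square integrable near the origin in 3D but not in 2D.

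Finally, the 3D bound extends to inhomogeneous systems. {\em In setting (a), for any external potential, basis and temperature, every solution satisfies}
\begin{equation}
U_{\rm XC}\ge-2.38\int n({\bf r})^{4/3}\,d{\bf r}. \label{LO}
\end{equation}
{\em If $\gamma$ is spin independent, $2.38$ may be replaced by $2.22$.} For comparison, the exact theory obeys this inequality with the constant $1.68$ \cite{LO81}, since lowered to $1.58$ and, in a recent preprint, to about $1.45$ \cite{LL22}.

The proof starts with an operator version of (\ref{sq}). On the set where $n>0$, let $s=n^{-1/2}Sn^{-1/2}$ and $c=n^{-1/2}Cn^{-1/2}$. These are positive operators of finite rank, with $s+c\le1$ by (\ref{order}). Equation (\ref{I2}) says that the linear functional $s^{1/2}\varphi\mapsto(c\varphi)({\bf r})$ has norm at most $2b({\bf r})^{1/2}$. Hence
\begin{equation}
c=Ts^{1/2},\qquad\int T({\bf r},{\bf r}')^2\,d{\bf r}'\le4b({\bf r}) \label{T}
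\end{equation}
for some kernel $T$. Let $v_Q$ be the Coulomb interaction restricted to momenta below $Q$, so that $K=n^{1/2}v_Qn^{1/2}$ has finite trace. Let $\Omega({\bf r})$ be any function lying between two positive constants. Define
\[
{\cal E}=\left(\Omega^2+2\Omega^{1/2}K\Omega^{1/2}\right)^{1/2},\qquad Z=\Omega^{-1/2}({\cal E}-\Omega)\,\Omega^{-1/2}.
\]
Squaring ${\cal E}$ gives $2K=\Omega Z+Z\Omega+Z\Omega Z$, a Riccati equation of the type familiar from the RPA \cite{SH08}. By (\ref{T}) and the Cauchy-Schwarz inequality for traces, $2{\rm Tr}[Z\Omega c]\le4\int\Omega b+{\rm Tr}[Z\Omega Zs]$. Using $s+c\le1$, we get
\begin{equation}
\frac12{\rm Tr}[Kc]=\frac12{\rm Tr}[Z\Omega c]+\frac14{\rm Tr}[Z\Omega Zc]\le\int\Omega b+\frac14{\rm Tr}[Z\Omega Z]. \label{op}
\end{equation}

The last term equals $\frac12{\rm Tr}K-\frac12{\rm Tr}({\cal E}-\Omega)$. Put $P_\nu=2n\Omega/(\Omega^2+\nu^2)$, which satisfies $\int P_\nu\,d\nu/2\pi=n$. The plasmon formula \cite{Fu08} reads
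\[
{\rm Tr}({\cal E}-\Omega)=\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,{\rm Tr}\ln\left(1+P_\nu^{1/2}v_QP_\nu^{1/2}\right),
\]
as one checks by scaling $K$ and differentiating both sides. The function $L(y)=y-\ln(1+y)$ is increasing and $v_Q\le v$, so the min-max principle gives
\begin{equation}
\frac14{\rm Tr}[Z\Omega Z]\le\int_{-\infty}^\infty\frac{d\nu}{4\pi}\,{\rm Tr}\,L\left(P_\nu^{1/2}vP_\nu^{1/2}\right). \label{ring}
\end{equation}

We estimate this with Lieb's trace inequality \cite{Li80}. It states that if $\Phi\ge0$ is convex with $\Phi(0)=0$, and $L(y)=\int_0^\infty e^{-\theta}\Phi(y\theta)\,d\theta/\theta$, then for bounded integrable $V\ge0$
\[
{\rm Tr}\,L\left(V^{1/2}(-\nabla^2)^{-1}V^{1/2}\right)\le\int d{\bf r}\int_0^\infty\frac{d\theta}\theta\,\frac{\Phi(\theta V({\bf r}))}{(4\pi\theta)^{3/2}} .
\]
Our $L$ corresponds to $\Phi(y)=e^{-y}-1+y$, for which the right side is $(6\pi)^{-1}\int V^{3/2}$. We take $V=4\pi P_\nu$, integrate over $\nu$ in (\ref{ring}), and let $Q\to\infty$ in (\ref{op}). The result is
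\begin{equation}
-U_{\rm C}\le\int\left[\Omega\,b+a_0\,n^{3/2}\Omega^{-1/2}\right]d{\bf r},\qquad a_0=\left(\frac{32}{9\pi}\right)^{1/2}<1.064 . \label{UCb}
\end{equation}

It remains to add exchange. Let $X_{12}=\sum_{\rm spins}\gamma(x_1,x_2)^2$. Then $-U_{\rm X}=\frac12\int\!\!\int X_{12}/r_{12}$ and $b({\bf r}_1)=n({\bf r}_1)-\int X_{12}\,d{\bf r}_2$. Positivity of $\gamma$ gives $X_{12}\le n({\bf r}_1)n({\bf r}_2)/g$, with $g=1$ in general and $g=2$ for spin-independent $\gamma$. In (\ref{UCb}) we choose $\Omega=\kappa n^{1/3}+\delta$ and let $\delta\to0$. Writing $y_i=\kappa r_{12}\,n({\bf r}_i)^{1/3}$ and using $y_1+y_2\ge2\sqrt{y_1y_2}$, we find
\begin{eqnarray*}
-U_{\rm XC}-\left(\kappa+\frac{a_0}{\sqrt\kappa}\right)\int n^{4/3}
&\le&\frac12\int\!\!\int\frac{X_{12}}{r_{12}}\,(1-y_1-y_2)\\
&\le&\frac1{2g\kappa^6}\int\!\!\int\frac{J(\sqrt{y_1y_2})}{r_{12}^7},
\end{eqnarray*}
where $J(y)=y^6(1-2y)_+$. As a function of $\ln y$, $J$ is increasing and convex up to $y_0=18/49$, concave from there to $y=1/2$, and zero beyond. Let $\tilde J$ equal $J$ up to $y_0$ and follow its tangent in $\ln y$ afterwards. Then $\tilde J\ge J$ is convex in $\ln y$, so $J(\sqrt{y_1y_2})\le\frac12[\tilde J(y_1)+\tilde J(y_2)]$. One spatial integration can now be carried out, using
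\[
\int_0^\infty\frac{\tilde J(y)}{y^5}\,dy=y_0^2\left[\frac12-\frac{2y_0}3+\frac{1-2y_0}4+\frac{6-14y_0}{16}\right]=\frac38\,y_0^2 .
\]
This gives
\begin{equation}
-U_{\rm XC}\le\left(\kappa+\frac{a_0}{\sqrt\kappa}+\frac{3\pi y_0^2}{4g\kappa^2}\right)\int n^{4/3}.
\end{equation}
Since $3\pi y_0^2/4<0.318$, the choices $\kappa=1.06$ for $g=1$ and $\kappa=0.9$ for $g=2$ give the two constants claimed.

A consequence is that {\em matter is stable in self-consistent $GW$.} For $N={\rm Tr}\,\gamma$ electrons and nuclei of charges $z_j$ at arbitrary positions, the total energy, including nuclear repulsion, obeys
\begin{equation}
E\ge-{\rm const}\,\Big(N+\sum_jz_j^{7/3}\Big) \label{stab}
\end{equation}
with a universal constant. Given (\ref{LO}), the argument is that of Lieb and Thirring \cite{LT75}. Because $0\le\gamma\le1$, their inequality bounds the kinetic energy below by $K_{\rm LT}\int n^{5/3}$, with $K_{\rm LT}>0$ universal. Next, $2.38\int n^{4/3}\le\frac12K_{\rm LT}\int n^{5/3}+(2.38)^2N/2K_{\rm LT}$. What remains is a Thomas-Fermi functional. By the no-binding theorem \cite{LS77}, it is at least the sum of the Thomas-Fermi atomic energies, each proportional to $-z_j^{7/3}$. Equations (\ref{LO}) and (\ref{stab}) carry over to any complete-basis limit in which the quantities in them converge.

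To conclude, the correct low-density scaling of the 3D $GW$ energy is a consequence of the equations themselves, and it is lost when $W$ is frozen at its RPA value. The same mechanism prevents unlimited overbinding in inhomogeneous 3D systems, and it falls short in 2D by a factor of order $\sqrt{\ln r_s}$. We do not claim that the constants are optimal, and they do not account for the percent-level accuracy seen at $r_s=10$. Whether $r_s\varepsilon_{\rm XC}$ converges in 3D, and how close its limit is to the Wigner value, remain open.

\begin{table}[tbp]
\centering
\begin{tabular}{lll}
 & 3D & 2D \\ \hline
Wigner lattice \cite{LG16} & $0.896$ & $1.106$ \\
$GW$ & between $0.672$ and $1.257$ & between $\frac12\sqrt{\ln r_s}$ and $\sqrt{\ln r_s}$ \\
$GW_0$ & at most the exchange value & \\
RPA \cite{WP91} & $0.40\,r_s^{1/4}$ & \\
Exchange only & $0.458$ & $0.600$
\end{tabular}
\caption{Leading behavior of $-r_s\varepsilon_{\rm XC}$ (in Hartrees) as $r_s\to\infty$ for the unpolarized gas. The $GW$ and $GW_0$ entries are derived here. The smaller number in each $GW$ entry refers to a smooth branch, and the larger one to any solution.}
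\label{tab1}
\end{table}

\end{document}
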